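\documentclass[a4paper,leqno]{amsart}
\usepackage{amssymb,amsthm,amsmath,fullpage,hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem*{defn}{Definition}

\DeclareMathOperator{\tsp}{tsp}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\len}{len}
\DeclareMathOperator{\Per}{Per}
\DeclareMathOperator{\Var}{Var}
\newcommand{\Ts}{\mathsf{Ts}}
\newcommand{\La}{\mathsf{La}}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\bR}{\mathbb R}
\newcommand{\bE}{\mathbb E}
\newcommand{\bP}{\mathbb P}
\newcommand{\cD}{\mathcal D}
\newcommand{\sd}{\mathbin{\triangle}}
\newcommand{\e}{\varepsilon}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}

\title{The $L_1$-distortion of lamplighter metrics and of their finite subsets}
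\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Baudier, Motakis, Schlumprecht and Zs\'ak proved that if a finite metric space embeds stochastically into dominating trees with distortion $D$, then its lamplighter space embeds into $L_1$ with distortion $6D$. We replace their hypothesis by a strictly weaker one, which is also necessary for $1$-separated spaces, and we replace $6$ by the optimal constant $2$. For lamplighter metrics over $\bR^d$ we show that every subset of aspect ratio $\Delta$ embeds into $L_1$ with distortion $O_d(\log\Delta)$. Finally, for fixed $d\geq2$ we prove that the largest $L_1$-distortion of an $n$-point subset of $\bZ_2\wr\bZ^d$ lies between constant multiples of $\sqrt{\log n}$ and $\sqrt{\log n}\,\log\log n$. Antonelli, Caputo, Cavallucci, Nalon, Naor and Wald had asked whether it is of order $\log\log n$.
\end{abstract}

\maketitle

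\section{Introduction}

Lamplighter groups are standard test cases for embeddings of groups and graphs into Banach spaces. Their algebraic structure is simple, but computing a single distance requires solving a travelling salesman problem in the ground space. An embedding into $L_1$ must therefore approximate the lengths of all optimal tours at once by a sum of cuts.

Naor and Peres \cite{NP08} embedded $\bZ_2\wr\bZ$ bi-Lipschitzly into $L_1$. Free groups as ground spaces were treated in \cite{CSV}, and arbitrary trees in \cite{BMSZ21}. Baudier, Motakis, Schlumprecht and Zs\'ak \cite{BMSZ22} then showed that the lamplighter space $\La(X)$ embeds into $L_1$ with distortion $6D$ whenever $X$ admits a stochastic $D$-embedding into dominating tree-metrics. Combined with \cite{FRT}, this gives distortion $O(\log\log|H|)$ for every finite lamplighter group $H$. Nonlinear type and other embedding properties of $\La(X)$ were characterized in \cite{GRR}. Recently Antonelli, Caputo, Cavallucci, Nalon, Naor and Wald \cite{ACCNNW} proved that the bound of \cite{BMSZ22} is attained by $\bZ_2\wr\bZ_n^2$, and that $\bZ_2\wr\bZ^2$ does not embed bi-Lipschitzly into $L_1$. This solved a problem from \cite{NP11}. Let $c_p^n(M)$ denote the largest $L_p$-distortion of a subset of $M$ with at most $n$ points. Their result gives $c_1^n(\bZ_2\wr\bZ^2)\gtrsim\log\log n$. They asked whether this is sharp, and suspected that it is \cite[Question 1.3]{ACCNNW}. In other words, does the doubly logarithmic bound of \cite{BMSZ22} hold for every finite subset of the planar lamplighter group? We know of no earlier upper bound better than Bourgain's $O(\log n)$ \cite{Bou}.

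Our first result strengthens the theorem of \cite{BMSZ22} and supplies a converse. We use a parameter $\sigma(X)$ which measures how well tours in $X$ can be counted by cuts of $X$ itself. It is at most the stochastic distortion of $X$ into trees, and it can stay bounded while the latter tends to infinity. The $L_1$-distortion of $\La(X)$ is at most $2\sigma(X)$. If nonzero distances in $X$ are at least $1$, as they are in a graph, it is also at least a constant multiple of $\sqrt{\sigma(X)}$ (Lemma~\ref{lem:lats} and Theorem~\ref{thm:cuts}).

We then turn to subsets. A small subset of $\bZ_2\wr\bZ^d$ can involve arbitrarily many lamps at arbitrarily many spatial scales, so bounds in terms of the ground space say little about it. We construct an embedding whose distortion is logarithmic in the aspect ratio of the subset itself (Theorem~\ref{thm:aspect}). It leads to the upper estimate in
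\begin{equation}\label{eq:main}
\sqrt{\log n}\ \lesssim\ c_1^n(\bZ_2\wr\bZ^d)\ \leq\ c_2^n(\bZ_2\wr\bZ^d)\ \lesssim_d\ \sqrt{\log n}\,\log\log n\qquad(d\geq2,\ n\geq3),
\end{equation}
which combines Theorems~\ref{thm:upper} and~\ref{thm:lower}. The lower estimate is exponentially larger than the one in \cite{ACCNNW}, and it answers their question in the negative. Thus the distortion growth is $(\log n)^{1/2+o(1)}$. We have not been able to remove the remaining factor $\log\log n$.

Section~\ref{sec:def} fixes the notation, and Section~\ref{sec:cuts} treats general ground spaces. The aspect ratio theorem is proved in Section~\ref{sec:aspect}, and the two sides of \eqref{eq:main} in Sections~\ref{sec:upper} and~\ref{sec:lower}. Section~\ref{sec:lower} depends only on Section~\ref{sec:def}. We end with a remark on snowflakes.

\section{Lamplighter metrics and systems of cuts}\label{sec:def}

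Let $(X,d_X)$ be a metric space. For a finite $C\subset X$, let $\tsp(x,C,y)$ be the least length of a finite sequence that starts at $x$, ends at $y$ and contains $C$. For pairs $u=(A,x)$ and $v=(B,y)$, each consisting of a finite subset and a point of $X$, put
\[
\tau(u,v)=\tsp(x,A\sd B,y),\qquad d_{\La}(u,v)=\tau(u,v)+|A\sd B|.
\]
As in \cite{BMSZ22}, the set of these pairs is denoted by $\Ts(X)$ when it carries the semi-metric $\tau$, and by $\La(X)$ when it carries $d_\La$. The group $\bZ_2\wr\bZ^d$ with its standard word metric is $\La(\bZ^d)$.

For a semi-metric space $Y$, the distortion $c_p(Y)$ is the infimum of those $D\geq1$ for which some $f\colon Y\to L_p$ satisfies $d_Y(u,v)\leq\|f(u)-f(v)\|\leq Dd_Y(u,v)$. Recall that every $L_1$-valued map $f$ on a finite set has a \emph{cut decomposition}
\[
\|f(u)-f(v)\|_1=\sum_Fc_F|F(u)-F(v)|,
\]
where $c_F>0$ and the functions $F$ take values in $\{0,1\}$. If $f(u)=f(v)$, then $F(u)=F(v)$ for each of them.

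\begin{lem}\label{lem:lats}
We have $c_1(\La(X))\leq c_1(\Ts(X))$. If all nonzero distances in $X$ are at least $1$, then also $c_1(\Ts(X))\leq3c_1(\La(X))$.
\end{lem}

\begin{proof}
The first assertion is \cite[Lemma 2]{BMSZ22}: append $\mathbf 1_A\in\ell_1(X)$ to the embedding. For the second, the map $(A,x)\mapsto(A\setminus\{x\},x)$ preserves $\tau$ and identifies pairs with $\tau=0$. All other pairs have $\tau\geq1$. A route of length $\tau\geq1$ visits at most $2\tau$ points, so their images satisfy $\tau\leq d_\La\leq3\tau$.
\end{proof}

A set $S$ \emph{splits} $C$ if both $S$ and its complement meet $C$. A \emph{system of cuts} on a finite set $X$ is a family of weights $\mu(S)\geq0$, $S\subset X$. We write $\mu[C]$ for the total weight of the sets that split $C$.

\begin{defn}
For a finite metric space $X$, let $\sigma(X)$ be the least $D\geq1$ for which there is a system of cuts satisfying
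\begin{equation}\label{eq:sigma}
\mu[\{x,y\}]\leq Dd_X(x,y)\quad\text{and}\quad \tsp(x,C,y)\leq2\mu[C]\qquad\text{whenever }x,y\in C\subset X.
\end{equation}
\end{defn}

Up to a universal factor, this is the $\ell_1$-distortion of the Steiner diversity of $X$ in the sense of Bryant and Tupper \cite{BT}. The analogy between that diversity and $\tau$ is noted in \cite{GRR}.

\section{A lifting lemma for cuts and its converse}\label{sec:cuts}

The following way of lifting a cut is the wall construction of Cornulier, Stalder and Valette \cite{CSV}.

\begin{lem}\label{lem:lift}
For every system of cuts $\mu$ on a finite metric space $X$ there is $f\colon\Ts(X)\to\ell_1$ with
$\|f(A,x)-f(B,y)\|_1=\mu[(A\sd B)\cup\{x,y\}]$.
\end{lem}

\begin{proof}
Let $S_x$ be whichever of $S$ and $X\setminus S$ contains $x$. Put $f(A,x)=\frac12\sum_S\mu(S)e_{(S,S_x,A\setminus S_x)}$, where the $e_i$ are coordinate vectors. The terms of $f(A,x)$ and $f(B,y)$ that belong to $S$ coincide if $y\in S_x$ and $A\sd B\subset S_x$. Otherwise they are disjointly supported.
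\end{proof}

The converse rests on an isoperimetric inequality, in the spirit of those of Margulis and Talagrand \cite{Tal}.

\begin{lem}\label{lem:mart}
Let $F_1,\dots,F_m\colon\{0,1\}^m\to\{0,1\}$, where $F_t$ does not depend on the $t$-th coordinate, and let $s=\sum_{t<m}|F_{t+1}-F_t|$. For the uniform measure and every $0<\delta\leq1$,
\[
\tfrac34\Var(F_1)\leq\delta\,\bE s+\tfrac3\delta\,\bP(s>0).
\]
\end{lem}

\begin{proof}
Let $v=\Var(F_1)$, and let $M_t$ be the conditional expectation of $F_1$ given the first $t$ coordinates. Set $t_0=0$. Let $t_{i+1}$ be the first $t>t_i$ with $|M_t-M_{t_i}|\geq\delta$, or $m$ if there is none. The increments $\xi_i=M_{t_{i+1}}-M_{t_i}$ satisfy $\bE\sum\xi_i^2=v$. Let $I$ be the first index with $t_I=m$ or $\sum_{i<I}\xi_i^2\geq1$, and let $T=t_I$. Then $\bP(T<m)\leq v$, so $\bE(F_1-M_T)^2\leq v/4$. With $H_t=F_1-F_t$ we obtain
\[
\tfrac34v\leq\bE(M_T-M_0)^2=\bE F_1(M_T-M_0)=\bE\sum_{t\leq T}H_t(M_t-M_{t-1}).
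\]
The last equality holds because $F_t\mathbf 1_{\{t\leq T\}}$ does not depend on the $t$-th coordinate.

We have $|H_t|\leq\mathbf 1_{\{s>0\}}$. Summation by parts on each interval $(t_i,t_{i+1}]$ therefore bounds the last sum by $\delta s+\mathbf 1_{\{s>0\}}\sum_{i<I}|\xi_i|$. Finally, $\sum_{i<I}\xi_i^2\leq2$ and $|\xi_i|\geq\delta$ for $i<I-1$, so $\sum_{i<I}|\xi_i|\leq3/\delta$.
\end{proof}

\begin{thm}\label{thm:cuts}
Every finite metric space $X$ satisfies $\frac1{20}\sqrt{\sigma(X)}\leq c_1(\Ts(X))\leq2\sigma(X)$.
\end{thm}

\begin{proof}
A set that splits the points of a route splits one of its steps. So if $\mu$ satisfies \eqref{eq:sigma}, the map of Lemma~\ref{lem:lift} satisfies $\tau/2\leq\|f(u)-f(v)\|_1\leq D\tau$. This is the upper bound.

Conversely, suppose that $\tau\leq\|f(u)-f(v)\|_1\leq D\tau$, and take a cut decomposition of $f$. Since $\tau((A,x),(A\sd\{x\},x))=0$, the value $F(A,x)$ does not depend on whether $x\in A$. For a uniformly random $\omega\subset X$, define
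\[
\mu(S)=\sum_Fc_F\,\bP\big(\{x:F(\omega,x)=1\}=S\big).
\]
Then $\mu[\{x,y\}]=\bE\|f(\omega,x)-f(\omega,y)\|_1\leq Dd_X(x,y)$.

List a set $C=\{x_1,\dots,x_m\}$ along a shortest closed tour, of length $T$. Let $C'$ be an independent uniformly random subset of $C$. Tours of $C'$ and $C\setminus C'$ can be concatenated, so $\bE\tsp(x_1,C',x_1)\geq T/2$. Consequently
\[
\sum_Fc_F\,\bE\Var\big(F(\omega,x_1)\mid\omega\setminus C\big)=\tfrac12\bE\|f(\omega,x_1)-f(\omega\sd C',x_1)\|_1\geq T/4.
\]
Condition on $\omega\setminus C$ and apply Lemma~\ref{lem:mart} to $F_t=F(\cdot,x_t)$. Averaging and summing over $F$ gives $\frac3{16}T\leq\delta DT+\frac3\delta\mu[C]$. With $\delta=1/(8D)$ we get $T\leq384D\mu[C]$. Since $\tsp(x,C,y)\leq2T$ for $x,y\in C$, the system $384D\mu$ shows that $\sigma(X)\leq384D^2$.
\end{proof}

We do not know whether the square root is needed. Recall that a \emph{stochastic $D$-embedding of $X$ into dominating tree-metrics} is a random weighted tree $T\supset X$ with $d_T\geq d_X$ and $\bE d_T\leq Dd_X$ on $X$.

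\begin{cor}\label{cor:trees}
If a finite metric space $X$ admits a stochastic $D$-embedding into dominating tree-metrics, then $\sigma(X)\leq D$ and $c_1(\La(X))\leq2D$. The constant $2$ is optimal.
\end{cor}

\begin{proof}
Give the cut defined by an edge of $T$ the length of that edge as its weight. Then $\mu_T[C]$ is the length of the subtree spanned by $C$. This subtree can be traversed from $x$ to $y$ using each edge at most twice. Hence $\bE\mu_T$ satisfies \eqref{eq:sigma}.

For optimality, let $X\subset\bR$ be the union of $X_1=\{1,\dots,m\}$ and $X_2=N+X_1$. Consider the points $(A,1)$ with $A\subset X_2$ and $(B,N+1)$ with $B\subset X_1$. As $N\to\infty$, their distances divided by $N$ tend to those of the complete bipartite graph $K_{q,q}$, where $q=2^m$. Every cut separates at least as many pairs across the two parts as within them. So $c_1(K_{q,q})\geq2(q-1)/q$.
\end{proof}

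The next example shows that stochastic embeddability into trees is not necessary. It uses $\bZ_2$-homology covers, whose cuts were exploited by Arzhantseva, Guentner and \v Spakula \cite{AGS}.

\begin{prop}\label{prop:example}
There are finite $1$-separated metric spaces $X_J$ with $\sup_J\sigma(X_J)<\infty$ whose stochastic distortion into dominating tree-metrics tends to infinity.
\end{prop}

\begin{proof}
Let $R=2^J$, and let $G_0$ be a finite connected $4$-regular graph of girth greater than $4R$. Given $G_j$, choose $\ell_j$ with $|G_j|^2(1-1/R)^{\ell_j}\leq1/6$. Since free groups are residually finite, $G_j$ has a finite connected cover $G_j'$ of girth greater than $\ell_j|G_j|^2$. Let $G_{j+1}$ be the $\bZ_2$-homology cover of $G'_j$. Its vertices are the pairs $(p,z)$, where $z$ is the set of edges used an odd number of times by some walk in $G_j'$ from a fixed base point to $p$. An edge $e=pp'$ lifts to the edges joining $(p,z)$ and $(p',z\sd\{e\})$.

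Pull the graph metric of $G_j$ back to a semi-metric $\varrho_j$ on $G_J$. Then $\varrho_j\leq\varrho_{j+1}$. By the girth assumption, $\varrho_j(x,y)=\varrho_0(x,y)$ whenever $\varrho_j(x,y)<R$. Put
\[
\varrho=\max_{0\leq j\leq J}2^{-j}\min\{R,\varrho_j\},\qquad X_J=(G_J,\sqrt\varrho).
\]
The nonzero values of $\varrho$ lie in $[1,R]$, and $\varrho=1$ on edges. We claim that for each $s=2^{J-j}$, $0\leq j\leq J$, there is a random partition $P_s$ of $G_J$ with two properties:
\begin{itemize}
\item[(a)] it separates $x$ and $y$ with probability at most $2\varrho(x,y)/s$;
\item[(b)] if $A$ is $s$-separated for $\varrho$, the expected number of cells that split $A$ is at least $(|A|-1)/6$.
\end{itemize}
For $s=1$ use singletons. Otherwise let $\Omega$ contain each edge of $G_j'$ independently with probability $1/s$. Group the points according to $z\cap\Omega$, where $(p,z)$ is their image in $G_{j+1}$. The separation probability is at most $\min\{1,\varrho_{j+1}/s\}$. Either $\varrho_{j+1}<R$, and then $\varrho_{j+1}\leq\varrho$, or else $\varrho\geq s/2$. This proves (a).

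In (b), the set $A$ is $s$-separated for $\varrho_j$. So $|A|\leq|G_j|$, and we may identify $A$ with its image in $G_j'$. Call two of its points \emph{close} if $|z\sd z'|\leq\ell_j$. With probability at least $5/6$, all pairs that are not close are separated. The union of the sets $z\sd z'$ over close pairs has fewer edges than the girth of $G_j'$, so it is a forest. Each such $z\sd z'$ has exactly two vertices of odd degree, so it is the path joining the pair in this forest.

Add the remaining points of $A$ as isolated vertices, and root each component at a point of $A$. Select all roots. Select any other point of $A$ if $\Omega$ meets the first $s/2$ edges of its path to the root; this has probability at least $1/3$. The path between two close points has length at least $s$, so it contains one of their two initial segments. Hence close selected points are separated. The expected number of cells meeting $A$ is thus at least $1+(\frac13-\frac16)(|A|-1)$, which gives (b).

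Let $\mu(S)=\sum_s\sqrt s\,\bP(S\in P_s)$. By (a), $\mu[\{x,y\}]\lesssim\sqrt{\varrho(x,y)}$. Given $C$, let $A_1=C$ and let $A_{2s}$ be a maximal $2s$-separated subset of $A_s$. Joining each point of $A_s\setminus A_{2s}$ to $A_{2s}$ gives a spanning tree of $C$. Its length in $X_J$ is at most $\sum_s\sqrt{2s}\,(|A_s|-1)$, which is $O(\mu[C])$ by (b). Thus $\sigma(X_J)=O(1)$.

Now let $T$ be a dominating tree for $X_J$. Root it, and cut it at all heights in a uniformly random translate of $\frac13\sqrt R\,\bZ$. Two points are separated with probability at most $3d_T(x,y)/\sqrt R$. Each piece has $\varrho_0$-diameter less than $R$. It therefore projects into a ball of $G_0$ that induces a tree, and so it induces a forest in $G_J$. Thus at least half of the edges of $G_J$ are separated. The average of $d_T$ over these edges is therefore at least $\sqrt R/6$.
\end{proof}

\section{Subsets of bounded aspect ratio}\label{sec:aspect}

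In this section and the next, implied constants may depend on $d$, and $\bR^d$ carries the supremum norm. The \emph{aspect ratio} of a finite metric space is its diameter divided by its least nonzero distance.

\begin{thm}\label{thm:aspect}
Every finite subset of $\La(\bR^d)$ with aspect ratio at most $\Delta\geq2$ embeds into $L_1$ with distortion $O_d(\log\Delta)$.
\end{thm}

This is sharp for $d\geq2$. Indeed, $\{(A,0):A\subset[-n,n]^2\cap\bZ^2\}$ has aspect ratio $O(n^2)$ and $L_1$-distortion $\Omega(\log n)$ by \cite[Section 1.1]{ACCNNW}. We shall prove the following statement.

\begin{prop}\label{prop:ball}
Let $\Delta\geq2$ be a power of $2$, and let $Y\subset\Ts(\bR^d)$ be finite with diameter at most $\Delta$. There is $f\colon Y\to\ell_1$ with
\[
\tau(u,v)\leq\|f(u)-f(v)\|_1\lesssim(1+\tau(u,v))\log\Delta.
\]
\end{prop}

To deduce the theorem, let $r$ be the least nonzero value of $d_\La$ on the subset. After dilating $\bR^d$, the proposition gives a map with $\tau\leq\|f(u)-f(v)\|_1\lesssim(r+\tau)\log\Delta$. Now append $\mathbf 1_A$.

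As in \cite{NP11}, our coordinates record the lamps inside a cube. Here, however, the weight of a cube depends on the configuration. It is nonzero only where the dense part of the configuration is not flat, or where the density drops. Each of the $O(\log\Delta)$ dyadic values of the density will contribute $O(1)$ to the distortion, however many spatial scales occur.

For a half-open dyadic cube $Q$ of side $\ell(Q)$, let $cQ$ be the open concentric cube of side $c\ell(Q)$. Put
\[
\beta_E(Q)=\frac1{\ell(Q)}\inf_{\text{lines }L}\ \sup_{p\in E\cap3Q}\dist(p,L),
\]
with value $0$ if $E\cap3Q=\emptyset$. Let $\len$ denote one-dimensional Hausdorff measure. We use the theorem of Jones \cite{Jon} and Okikiolu \cite{Oki}: the least length of a connected set containing a compact set $E$ is comparable to $\diam E+\sum_Q\beta_E(Q)^2\ell(Q)$.

Taking symmetric differences with a fixed set, we may assume that $Y$ contains a point $(\emptyset,x_0)$. Then for each $u=(A,x)\in Y$ there is a polygonal path of length at most $\Delta$ through $A\cup\{x\}$. For a bounded open set $U$, define the \emph{mass} $m_u(U)$ as the infimum of $\len(\Sigma\cap U)$ over all finite unions of segments $\Sigma$ in which every point of $(A\cup\{x\})\cap U$ is joined to $\bR^d\setminus U$. It depends only on $(A\cup\{x\})\cap U$. An indexed family of sets has \emph{overlap} $\kappa$ if no point belongs to more than $\kappa$ members.
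\begin{itemize}
\item[(M1)] If open sets $V_i\subset U$ have overlap $\kappa$, then $\sum m_u(V_i)\leq\kappa m_u(U)$.
\item[(M2)] If bounded open sets $V_i\not\ni x$ have overlap $\kappa$, then $\sum m_u(V_i)\leq\kappa\Delta$.
\item[(M3)] $m_u(U)\geq\dist(a,\bR^d\setminus U)$ for every $a\in A$.
\item[(M4)] If $v=(B,y)$ and $\Gamma$ is a polygonal path from $x$ to $y$ through $A\sd B$, then $|m_u(U)-m_v(U)|\leq\len(\Gamma\cap U)$.
\end{itemize}
For (M1), a set $\Sigma$ admissible for $U$ is admissible for each $V_i$. For (M2), so is the path through $A\cup\{x\}$. Property (M3) is clear. For (M4), if $\Sigma$ is admissible for one of $u,v$, then $\Sigma\cup\Gamma$ is admissible for the other.

We need a covering lemma of Besicovitch type.

\begin{lem}\label{lem:cover}
Let $u=(A,x)\in Y$, let $\Gamma$ be a polygonal path and let $s>0$. Suppose that the open sets $V_i\not\ni x$ have overlap $\kappa$, that $V_i\subset5Q_i$, and that $\len(\Gamma\cap9Q_i)\geq s\,m_u(9Q_i)$. Then $\sum m_u(V_i)\lesssim\kappa\min\{\Delta,\len(\Gamma)/s\}$.
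\end{lem}

\begin{proof}
The first bound is (M2). For the second we may assume that the family is finite. Go through the cubes in order of nonincreasing size, and keep $Q_i$ unless $5Q_i\subset9Q$ for some cube $Q$ already kept.

Fix a point $p$. For a kept $Q$ with centre $c_Q$ and $p\in9Q$, let $\xi_Q=(p-c_Q)/\ell(Q)\in(-\frac92,\frac92)^d$. Suppose that $Q'$ was kept after $Q$ and that $|\xi_Q-\xi_{Q'}|\leq1$. The homothety with centre $p$ and ratio $\ell(Q)/\ell(Q')\geq1$ maps $5Q'$ into $7Q$. By convexity $5Q'\subset9Q$, a contradiction. So the kept cubes $9Q$ have overlap $9^d$, and (M1) gives
\[
\sum_i m_u(V_i)\leq\kappa\sum_{Q\text{ kept}}m_u(9Q)\leq9^d\kappa\len(\Gamma)/s.\qedhere
\]
\end{proof}

For $k\geq3$, let $\cD_k(Q)$ be the set of dyadic cubes $R$ of side $2^{-k}\ell(Q)$ that meet $3Q$. These satisfy $11R\subset5Q$, and each $R$ belongs to $\cD_k(Q)$ for at most $3^d$ cubes $Q$. Call a subfamily of $\cD_k(Q)$ \emph{flat} if some line meets $13R$ for all its members $R$. For $u=(A,x)$ put
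\[
\theta_u(Q)=\min\{\Delta,\,m_u(9Q)/\ell(Q)\},\qquad\chi_u(Q)=\min\{\ell(Q),\,\dist(x,9Q)\}.
\]
Let $\lambda_u(Q,k)$ be the largest $\lambda$ for which
\[
\{R\in\cD_k(Q):R\cap A\neq\emptyset,\ \theta_u(R)\geq\lambda\}
\]
is not flat, and let it be $0$ if there is no such $\lambda$. It depends only on $(A\cup\{x\})\cap5Q$.

Let $K=216$ and $\varphi(t)=\min\{1,\max\{0,t-1\}\}$. We define a vector $\Phi(u)$ with the following coordinates, all others being zero.
\begin{itemize}
\item[(I)] If $\lambda_u(Q,k)>0$, the coordinate indexed by $(Q,k,A\cap5Q)$ is
\[
4^{-k}\chi_u(Q)\,\varphi\big(4K\lambda_u(Q,k)/\theta_u(Q)\big).
\]
\item[(II)] If $R\in\cD_k(Q)$ meets $A$, the coordinate indexed by $(Q,R,A\cap R)$ is
\[
2^{-k}\chi_u(R)\,\varphi\big(\theta_u(Q)/(K\theta_u(R))\big).
\]
\end{itemize}
By (M3), all densities $\theta_u$ occurring here lie in $[1,\Delta]$. The \emph{window} of a coordinate is $W=Q$ in case (I) and $W=R$ in case (II). The closure of $3W$ meets $A$. So a nonzero coordinate has value at most $2^{-k}\ell(W)$ and satisfies
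\begin{equation}\label{eq:window}
x\notin9W,\qquad\ell(W)\leq m_u(5W)\leq\Delta.
\end{equation}
There are $O(|A|)$ windows of each size, so $\Phi(u)\in\ell_1$.

\begin{lem}\label{lem:phi-lower}
If $u=(A,x)$ and $v=(B,y)$ lie in $Y$, then $C=A\setminus B$ is contained in a connected set of length $O(\diam C+\|\Phi(u)-\Phi(v)\|_1)$.
\end{lem}

\begin{proof}
We estimate $\sum_Q\beta_C(Q)^2\ell(Q)$. There are $O(1)$ cubes of each size with $x\in11Q$. Since $\beta_C(Q)\leq\min\{3/2,\diam C/\ell(Q)\}$, they contribute $O(\diam C)$.

Let $x\notin11Q$ and $\beta_C(Q)>0$. Take the least $k\geq3$ with $7\cdot2^{-k}<\beta_C(Q)$, so that $\beta_C(Q)\lesssim2^{-k}$. The cubes $R\in\cD_k(Q)$ that meet $C$ do not form a flat family. If one of them has $\theta_u(R)\leq\theta_u(Q)/(2K)$, then its coordinate of type (II) equals $4^{-k}\ell(Q)$. Otherwise $\lambda_u(Q,k)\geq\theta_u(Q)/(2K)$, and the coordinate of type (I) equals $4^{-k}\ell(Q)$. In either case the index records a point of $A\setminus B$, so the same coordinate of $\Phi(v)$ vanishes. Different cubes $Q$ give different indices. Summing over $Q$ and applying the theorem of Jones and Okikiolu completes the proof.
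\end{proof}

\begin{lem}\label{lem:phi-upper}
For $u,v\in Y$ we have $\|\Phi(u)-\Phi(v)\|_1\lesssim1+\tau(u,v)\log\Delta$.
\end{lem}

\begin{proof}
Write $u=(A,x)$, $v=(B,y)$ and $\tau=\tau(u,v)$. Let $\Gamma$ be a polygonal path from $x$ to $y$ through $A\sd B$ with $\len\Gamma\leq\tau$. By symmetry it suffices to bound the positive part of $\Phi(u)-\Phi(v)$. So we consider only nonzero coordinates of $\Phi(u)$, for which \eqref{eq:window} holds. Call such a coordinate \emph{near} if $\Gamma$ meets $7W$, and \emph{far} otherwise. Near coordinates will be bounded by their full values.

\emph{Step 1: far coordinates.} Fix $k$. Here $A$ and $B$ agree on $7W$, and $x,y\notin7W$. So the same index occurs in the definition of $\Phi(v)$, and in case (I) we have $\lambda_u(Q,k)=\lambda_v(Q,k)$. For $P\in\{Q,W\}$ put
\[
t(P)=\min\{1,\len(\Gamma\cap9P)/m_u(9P)\}.
\]
If $t(P)\leq1/2$, then $|\log\theta_u(P)-\log\theta_v(P)|\leq2t(P)$ by (M4). The function $s\mapsto\varphi(e^s)$ is bounded and Lipschitz. Hence the two values of the coordinate differ by at most a constant times
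\[
2^{-k}\big(|\chi_u(W)-\chi_v(W)|+\ell(W)t(Q)+\ell(W)t(W)\big).
\]
For each side length $\ell\leq\Delta$, only $O(1)$ windows have $\chi_u\neq\chi_v$, and the difference is at most $\min\{\ell,\tau\}$. These differences sum to $O(1+\tau\log\Delta)$.

If $t(Q)+t(W)>0$, then $\Gamma$ meets $9Q$. So every $p\in5W$ satisfies $\ell(W)\leq\dist(p,\Gamma)\leq7\cdot2^k\ell(W)$, and the corresponding sets $5W$ have overlap $O(k)$. For either choice of $P$ we have $5W\subset5P$. By \eqref{eq:window} and Lemma~\ref{lem:cover},
\[
\sum\ell(W)t(P)\leq\int_0^1\sum_{t(P)>s}m_u(5W)\,ds\lesssim k\int_0^1\min\{\Delta,\tau/s\}\,ds\leq k(1+\tau\log\Delta).
\]
Multiplying by $2^{-k}$ and summing over $k$ gives the required bound.

\emph{Step 2: near coordinates of type (I).} For such a coordinate, the cubes $R\in\cD_k(Q)$ that meet $A$ and have $\theta_u(R)\geq\theta_u(Q)/(4K)$ do not form a flat family.

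Suppose first that $\Gamma$ meets $11R$ for all these $R$. Then no line passes within $2^{-k}\ell(Q)$ of every point of $\Gamma\cap5Q$. The parent $\hat Q$ of $Q$ satisfies $5Q\subset3\hat Q$, so $\beta_\Gamma(\hat Q)\geq2^{-k-1}$. The sum of $4^{-k}\ell(Q)$ over all such $(Q,k)$ is therefore $O(\sum_Q\beta_\Gamma(Q)^2\ell(Q))=O(\tau)$.

In the remaining case choose one of these $R$ with $\Gamma\cap11R=\emptyset$. The coordinate is at most
\[
2^{-k}\ell(R)\leq4K\,2^{-k}m_u(9R)/\theta_u(Q).
\]
Fix $k$ and $\lambda\in\{1,2,4,\dots,\Delta\}$, and consider the coordinates with $\lambda\leq\theta_u(Q)<2\lambda$. Every $p\in9R$ satisfies $\ell(R)\leq\dist(p,\Gamma)\leq7\cdot2^k\ell(R)$, so the sets $9R$ have overlap $O(k)$. Since $\Gamma$ meets $7Q$ and $x\notin9Q$, we have $\len(\Gamma\cap9Q)\geq\ell(Q)$. If $\lambda<\Delta$, this is at least $m_u(9Q)/(2\lambda)$, and Lemma~\ref{lem:cover} gives $\sum m_u(9R)\lesssim k\lambda\tau$. If $\lambda=\Delta$, then (M2) gives $\sum m_u(9R)\lesssim k\lambda$. Multiplying by $2^{-k}/\lambda$ and summing over $\lambda$ and $k$ gives $O(1+\tau\log\Delta)$.

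\emph{Step 3: near coordinates of type (II).} Fix $k$ and a dyadic $\lambda\in[1,\Delta]$. Let $\mathcal F$ be the set of pairs $(Q,R)$ belonging to these coordinates with $\lambda\leq\theta_u(R)<2\lambda$. Since $K\theta_u(R)<\theta_u(Q)\leq\Delta$, we have
\[
m_u(9R)<2\lambda\ell(R),\qquad m_u(9Q)>K\lambda\ell(Q).
\]
For $(Q,R)\in\mathcal F$, let $Z_R$ be the union of the cubes $9Q'$ that meet $8R$, where $(Q',R')\in\mathcal F$ and $\ell(Q')\leq\ell(R)/18$. All these cubes lie in $9R$. Selecting greedily by size, we find disjoint ones $9Q_i'$ such that the cubes $27Q_i'$ cover $Z_R$. By (M1), $K\lambda\sum\ell(Q_i')\leq2\lambda\ell(R)$. Hence $\sum27\ell(Q_i')\leq\ell(R)/4$.

The path $\Gamma$ meets $7R$ and leaves $9R$. So the distance to the centre of $R$ maps $\Gamma\cap8R$ onto a set containing an interval of length $\ell(R)/2$. The image of $Z_R$ has measure at most $\ell(R)/4$. Therefore $E_R=(\Gamma\cap8R)\setminus Z_R$ has length at least $\ell(R)/4$.

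If $(Q',R')\in\mathcal F$ and $\ell(R')\leq2^{-k}\ell(R)/18$, then $E_{R'}\subset9Q'$ is disjoint from $E_R$. Thus the sets $E_R$ have overlap $O(k)$, and $\sum_{\mathcal F}\ell(R)\lesssim k\tau$. Multiplying by $2^{-k}$ and summing over $\lambda$ and $k$ gives $O(\tau\log\Delta)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:ball}]
Only finitely many points of $\bR^d$ occur in $Y$. Apply Lemma~\ref{lem:lift} to their cuts by the half-spaces $\{p:p_i>t\}$, weighted by Lebesgue measure in $t$. This gives a map $\Phi_0$ with
\[
\diam\big((A\sd B)\cup\{x,y\}\big)\leq\|\Phi_0(u)-\Phi_0(v)\|_1\leq d\cdot\tau(u,v).
\]
By Lemma~\ref{lem:phi-lower}, applied to $A\setminus B$ and to $B\setminus A$, we have $\tau(u,v)\lesssim\|\Phi_0(u)-\Phi_0(v)\|_1+\|\Phi(u)-\Phi(v)\|_1$. By Lemma~\ref{lem:phi-upper}, a constant multiple of $\Phi_0\oplus\Phi$ is the required map.
\end{proof}

\section{Euclidean embeddings of finite subsets}\label{sec:upper}

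\begin{thm}\label{thm:upper}
Every subset $Y$ of $\La(\bR^d)$ with $n\geq3$ points satisfies
\[
c_1(Y)\leq c_2(Y)\lesssim\sqrt{\log n}\,\log\log n.
\]
\end{thm}

The first inequality holds because $L_2$ embeds isometrically into $L_1$. For the second we use two known results. Balls are closed.

First, by Bartal \cite{Bar}, for every $r>0$ an $n$-point metric space has a random partition into cells of diameter $O(r\log n)$ such that each ball of radius $r$ lies in one cell with probability at least $1/2$.

Second, Chang, Naor and Ren \cite[Theorem 1]{CNR} proved a result that includes the following. There is a universal $\kappa$, which we take to be a power of $2$ with $\kappa\geq4$, such that for every finite subset $(Y,\rho)$ of $L_1$ and every $j\in\bZ$ there is a random set $Z_j\subset Y$ satisfying
\begin{equation}\label{eq:cnr}
\bP\bigg[x\in Z_j\ \text{ and }\ \rho(y,Z_j)\geq\frac{2^j}{\kappa}\Big(1+\log\frac{|B_\rho(y,\kappa2^j)|}{|B_\rho(y,2^j/\kappa)|}\Big)^{-1/2}\bigg]\geq\frac1\kappa\qquad\text{whenever }\rho(x,y)\geq2^j.
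\end{equation}

We combine these sets by applying the measured descent method of Krauthgamer, Lee, Mendel and Naor \cite{KLMN} twice, in the following form. Let $(Z_j)_{j\in\bZ}$ be subsets of $Y$, let $h\colon Y\to\bZ$, and let $c$ be a positive integer. For each $m\in\bZ$ choose $Z_m'$ independently and uniformly from the list $Y,Z_{m-c-1},\dots,Z_{m+c+1}$. The \emph{mixture} of $(Z_j)$ along $h$ is the random set $W=\{z:z\in Z'_{h(z)}\}$. It has this property:
\begin{itemize}
\item[$(*)$] Suppose that $x\in Z_j$, $V\cap Z_j=\emptyset$, $|h(y)-j|\leq c$, and $|h-h(y)|\leq1$ on $V$. Then $x\in W$ and $V\cap W=\emptyset$ with probability at least $(2c+4)^{-4}$.
\end{itemize}
Indeed, it suffices that $Z_m'=Z_j$ for the three integers $m$ with $|m-h(y)|\leq1$, and that $Z'_{h(x)}=Y$ if $h(x)$ is not one of them. We always take $c=\log_2\kappa\geq2$.

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
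Write $d_Y$ and $B_Y$ for the metric and the balls of $Y$. Let $H$ be a sufficiently large multiple of $\log n$. By Theorem~\ref{thm:aspect}, subsets of $Y$ with aspect ratio at most $H^7$ embed into $L_1$ with distortion $D=O(\log H)$. We may assume that $H\geq\max\{16\kappa D,1+\log_2n\}$.

For $i\in\bZ$, take a random partition into cells of diameter at most $H^{i+4}$ which keeps each ball of radius $H^{i+3}$ intact with probability at least $1/2$. In each cell choose a maximal $H^{i-3}$-separated set. Embed it into $L_1$ with distances between $d_Y/D$ and $d_Y$, and send every other point of the cell to the image of a nearest chosen point. Translate the images of different cells far apart, and add $2H^{i-3}$ to the distance between any two distinct points of $Y$. The result is a random $L_1$-metric $\rho_i$ on $Y$ with
\begin{equation}\label{eq:rho}
\rho_i\geq d_Y/D\ \text{ on }Y,\qquad\rho_i\leq d_Y+H^{i-2}\ \text{ on each cell.}
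\end{equation}

For an integer $t$ with $1\leq2^t<n$, let $r_t(z)$ be the least $r$ with $|B_Y(z,r)|>2^t$. Define $r_{i,t}$ in the same way using $\rho_i$. These functions are positive and $1$-Lipschitz for the respective metrics. Given $\rho_i$, take the sets $Z_j$ of \eqref{eq:cnr} for $\rho_i$, and let $W_{i,t}$ be their mixture along $\lfloor\log_2r_{i,t}\rfloor$. Let $W_t$ be the mixture of $(W_{i,t})_{i\in\bZ}$ along $\lfloor\log_Hr_t\rfloor$. With the convention $d_Y(z,\emptyset)=0$, the map
\[
f(z)=\big(d_Y(z,W_t)\big)_t\in L_2(\bP;\ell_2)
\]
is $O(\sqrt{\log n})$-Lipschitz. It remains to show that $\|f(x)-f(y)\|\gtrsim d_Y(x,y)/D$.

Let $H^i\leq d_Y(x,y)<H^{i+1}$. With probability at least $1/2$, one cell of the $i$-th partition contains the balls of radius $H^{i+2}$ about $x$ and $y$. Condition on such a partition and write $\rho=\rho_i$. Choose $j$ with $2^j\leq\rho(x,y)<2^{j+1}$. By \eqref{eq:rho}, $H^i/(2D)\leq2^j\leq2H^{i+1}$.

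Interchanging $x$ and $y$ if necessary, assume that $|B_\rho(y,2^j/\kappa)|\leq|B_\rho(x,2^j/\kappa)|$. These two balls are disjoint subsets of $B_\rho(y,\kappa2^j)$. Hence the set of integers
\[
G=\{t:|B_\rho(y,2^j/\kappa)|\leq2^t<|B_\rho(y,\kappa2^j)|\}
\]
is nonempty. Moreover $|G|\leq H$, and the ratio in \eqref{eq:cnr} is at most $2^{|G|+1}$. Put
\[
\delta=\frac{2^j}{8\kappa\sqrt{|G|}}\geq H^{i-2},\qquad V=B_Y(y,\delta).
\]
By \eqref{eq:rho}, $V\subset B_\rho(y,2\delta)$. By \eqref{eq:cnr}, with probability at least $1/\kappa$ we have $x\in Z_j$ and $\rho(y,Z_j)\geq4\delta$, and then $V\cap Z_j=\emptyset$.

Let $t\in G$. Then $8\delta\leq2^j/\kappa<r_{i,t}(y)\leq\kappa2^j$. The first part of \eqref{eq:rho} gives $r_t(y)\leq Dr_{i,t}(y)\leq H^{i+2}$. The second part then gives $r_t(y)\geq r_{i,t}(y)-H^{i-2}\geq7\delta$. Consequently
\[
\big|\lfloor\log_2r_{i,t}(y)\rfloor-j\big|\leq c,\qquad\big|\lfloor\log_Hr_t(y)\rfloor-i\big|\leq2.
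\]
Also, on $V$ both $r_{i,t}$ and $r_t$ are within a factor $2$ of their values at $y$. Two applications of $(*)$ show that $x\in W_t$ and $V\cap W_t=\emptyset$ with probability bounded below by a universal constant. The conditional expectation of $\sum_t|d_Y(x,W_t)-d_Y(y,W_t)|^2$ is therefore at least a constant times $|G|\delta^2\gtrsim d_Y(x,y)^2/D^2$.
\end{proof}

\section{A lower bound for the planar lamplighter group}\label{sec:lower}

\begin{thm}\label{thm:lower}
For every $k\geq1$ there is a set $Y\subset\bZ_2\wr\bZ^2$ with $|Y|\leq2^{12}8^k$ and $c_1(Y)\gtrsim\sqrt k$. In all its elements the lamplighter stands at the origin.
\end{thm}

The set $Y$ will be the image of a torus in which a sparse family of squares has been doubled at each of $k$ scales. Spaces of this kind go back to Lee and Sidiropoulos \cite{LS}, who used them to obtain doubling metrics with $L_1$-distortion $\Omega(\sqrt{\log n/\log\log n})$. As in their work and in \cite{CKN}, we measure how far a cut is from being monotone along lines. We first prove an inequality with no logarithmic loss, and then realize the space by lamp configurations.

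Consider functions $F\colon\bR^2\to\{0,1\}$ that are constant on the cells of a square grid. Let $\Per(F;U)$ be the length of the jump set of $F$ in $U$. Lebesgue measure is denoted by $|\cdot|$. For an axis-parallel square $q$ of side $2r$, put
\[
\nu_q(F)=r^{-3}\big|\{(x,h)\in q\times[-21r,21r]^2:F(x-h)=F(x+h)\neq F(x)\}\big|.
\]

\begin{lem}\label{lem:square}
Suppose that $F=F'$ on $22q\setminus q$. With $\nu=\nu_q(F)+\nu_q(F')$,
\[
r^{-1}|\{x\in q:F(x)\neq F'(x)\}|\lesssim\nu+\sqrt{\nu\Per(F;22q)}.
\]
\end{lem}

\begin{proof}
Both sides scale like lengths, so assume that $q=[-1,1]^2$. Let $\Omega=\{y:4\leq\|y\|_\infty\leq20\}$. For $x\in q$ put
\[
b(x)=|\{y\in\Omega:F(y)=F(2x-y)\}|.
\]
This is a continuous function. We claim that
\begin{equation}\label{eq:claim}
|\{x\in q:b(x)\leq\delta\}|\lesssim\delta\qquad(\delta>0).
\end{equation}
Call this compact set $E$. We may assume that $\delta\leq1/4$ and that $\eta=|E|>0$.

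Let $x,x'\in E$ and $w=2(x'-x)$. The reflection of $y$ in $x$ equals the reflection of $y+w$ in $x'$. Therefore
\begin{equation}\label{eq:transl}
|\{y:y,\,y+w\in\Omega,\ F(y)\neq F(y+w)\}|\leq2\delta.
\end{equation}
Some horizontal section $E_1\subset[-1,1]$ of $E$ has length at least $\eta/2$. The compact set $V=2(E_1-\min E_1)$ has length at least $\eta$, and $v_0=\max V$ lies in $[\eta,4]$. Raikov's inequality \cite{Rai} states that $|S+T|\geq\min\{v_0,|S|+|T|\}$ for nonempty compact subsets $S,T$ of the circle $\bR/v_0\bZ$. So the sum of $m=\lceil4/\eta\rceil$ copies of $V$ covers this circle. Every $t\in[-1,1]$ can thus be written as $v_1+\dots+v_m-lv_0$, with $v_i\in V$, $l\in\bZ$ and $|l|\leq m+1/\eta$.

This expresses $t$ as a sum of $O(1/\eta)$ elements of $V\cup(-V)$. Order them so that all partial sums lie in $[-4,4]$, by choosing a term of sign opposite to the current sum whenever possible. Put $\Omega'=\{y:8\leq\|y\|_\infty\leq16\}$. Repeated use of \eqref{eq:transl} gives
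\begin{equation}\label{eq:unit}
|\{y\in\Omega':F(y)\neq F(y+te_1)\}|\lesssim\delta/\eta\qquad(|t|\leq1).
\end{equation}
A vertical section gives the same estimate for $e_2$.

Fix $x\in E$. Let $S$ be the unit square centred at $(12,0)$, and let $S'=2x-S$. We can move from $y\in S$ to $y'\in S'$ inside $\Omega'$ by going up by $12$, then left, then down. This takes $O(1)$ axis-parallel steps of length at most $1$, and the steps depend only on $y'-y$. Integrating \eqref{eq:unit} over $y'-y$, we obtain
\[
|\{(y,y')\in S\times S':F(y)\neq F(y')\}|\lesssim\delta/\eta.
\]
On the other hand, the means $\alpha,\alpha'$ of $F$ on $S,S'$ satisfy $|\alpha+\alpha'-1|\leq\delta$. So the left side equals $\alpha(1-\alpha')+\alpha'(1-\alpha)\geq1/2-\delta\geq1/4$. This proves \eqref{eq:claim}.

Now let $Z=\{x\in q:F(x)\neq F'(x)\}$. For $x\in Z$ and $y\in\Omega$, the functions $F$ and $F'$ agree at $y$ and at $2x-y$. If $F(y)=F(2x-y)$, then one of $F(x),F'(x)$ differs from this common value. Hence $\int_Zb\leq\nu$.

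If $b\geq1/4$ on $q$, then $|Z|\leq4\nu$. Otherwise $F$ takes each of its two values on an area of at least $3/4$ in $22q$. The relative isoperimetric inequality then gives $\Per(F;22q)\gtrsim1$. By \eqref{eq:claim}, $b\gtrsim|Z|$ on at least half of $Z$. So $|Z|^2\lesssim\nu\lesssim\nu\Per(F;22q)$.
\end{proof}

Let $N=64\cdot2^k$. For $1\leq j\leq k$ and $0\leq a<2^j$, define subsets of the discrete torus $\bZ_N^2$ by
\[
U_j=[0,2^{j+1})^2+64\cdot2^j\bZ^2,\qquad U_{j,a}=[a,a+2^j)^2+64\cdot2^j\bZ^2\subset U_j.
\]
For $\e\in\{0,1\}^k$, let $\e^j$ be $\e$ with its $j$-th coordinate changed. Expectations below are over a uniformly random $\e$.

\begin{prop}\label{prop:poincare}
Suppose that $f\colon\bZ_N^2\times\{0,1\}^k\to L_1$ satisfies $f(x,\e)=f(x,\e^j)$ whenever $x\notin U_j$. Then
\[
\sum_{j=1}^k2^{-j}\sum_x\bE\|f(x,\e)-f(x,\e^j)\|_1\lesssim\sqrt k\sum_{i=1}^2\sum_x\bE\|f(x+e_i,\e)-f(x,\e)\|_1.
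\]
\end{prop}

\begin{proof}
By the cut decomposition we may assume that $f$ takes values in $\{0,1\}$. Replace each $x$ by the cell $x+[0,1)^2$. Then $f(\cdot,\e)$ becomes a function $F_\e$ on the torus $\mathbb T=\bR^2/N\bZ^2$, and the right side is $\sqrt k\,\bE\Per(F_\e;\mathbb T)$. The set $U_j$ becomes the union of a family $\mathcal Q_j$ of squares of side $2^{j+1}$, whose dilates $22q$ are disjoint.

We first show that each $F=F_\e$ satisfies
\begin{equation}\label{eq:sum}
\sum_j\sum_{q\in\mathcal Q_j}\nu_q(F)\lesssim\Per(F;\mathbb T).
\end{equation}
The sum of $2^{-3j}$ over those $j$ with $21\cdot2^j\geq\|h\|_\infty$ is $O(\|h\|_2^{-3})$. In polar coordinates, the left side is therefore at most a constant times
\[
\int_{S^1}\int_{\mathbb T}\int_0^\infty\mathbf 1_{\{F(x-t\xi)=F(x+t\xi)\neq F(x)\}}\,\frac{dt}{t^2}\,dx\,d\xi.
\]
Let $I(x,\xi)\leq\infty$ be the length of the maximal segment through $x$ in direction $\xi$ on which $F$ is constant. The indicator vanishes for $t<I(x,\xi)/2$, so the inner integral is at most $2/I(x,\xi)$. The function $1/I$ has integral $1$ along each finite maximal segment, and each such segment starts on the jump set. Hence $\int_{\mathbb T}dx/I(x,\xi)\leq\Per(F;\mathbb T)$, which proves \eqref{eq:sum}.

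Apply Lemma~\ref{lem:square} to $F_\e$ and $F_{\e^j}$ on every $q\in\mathcal Q_j$. Sum over $j$ and $q$, and take expectations. The terms $\nu$ add up to $O(\bE\Per(F_\e;\mathbb T))$ by \eqref{eq:sum}. The terms $\Per(F_\e;22q)$ add up to at most $k\,\bE\Per(F_\e;\mathbb T)$. The Cauchy--Schwarz inequality completes the proof.
\end{proof}

Regard the pairs $(j,a)$ as vertices of a binary tree, in which the ancestors of $(j,a)$ are the pairs $(i,a\bmod2^i)$ with $i<j$. A \emph{chain} is a set of vertices on one branch. We place lamps on a branching family of curves, similar to those of Laakso \cite{Laa}.

\begin{lem}\label{lem:lamps}
There are $\Lambda>0$ and pairwise disjoint finite sets $E_{j,a}\subset\bZ^2$, for $1\leq j\leq k$ and $0\leq a<2^j$, with the following properties.
\begin{itemize}
\item[(i)] If $C$ is a union of sets $E_{j,a}$ over a chain, then $\tsp(0,C,0)+|C|\leq4\Lambda$.
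\item[(ii)] If $C$ is a union of $m$ sets $E_{j,a}$ with the same $j$, then $\tsp(0,C,0)\geq m\Lambda/2$.
\end{itemize}
\end{lem}

\begin{proof}
Let $M=8k^2$, $\Lambda=kM^k$, $\delta_i=M^{k-i}$ and $\phi_i(s)=\dist(s,\delta_{i-1}\bZ)$. For $a=\sum_{i\geq1}a_i2^{i-1}$ written in binary, put $\gamma_a=\sum_ia_i\phi_i$. Define
\[
S_j=\{s\in\delta_j\bZ\cap[0,M^k):\phi_i(s)\geq2k\delta_i\text{ for }1\leq i\leq j\},\qquad E_{j,a}=\{(ks,\gamma_a(s)):s\in S_j\}.
\]
Each $i$ excludes a proportion of at most $4k/M$ of the candidates, so $|S_j|\geq M^j/2$. For $i>j$ the function $\phi_i$ vanishes on $S_j$. In particular, the sets $S_j$ are pairwise disjoint.

Let $s\in S_j$, and suppose that $a,a'<2^j$ first differ in digit $i$. Then
\[
|\gamma_a(s)-\gamma_{a'}(s)|\geq2k\delta_i-\sum_{l>i}\delta_{l-1}/2\geq k\delta_j.
\]
Thus the sets $E_{j,a}$ are pairwise disjoint, and $\bigcup_aE_{j,a}$ is $k\delta_j$-separated. In (ii), the set $C$ has at least $mM^j/2$ points, so a closed tour has length at least $mM^jk\delta_j/2=m\Lambda/2$.

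For (i), all sets on the branch ending at $(k,a)$ are contained in the sequence $(ks,\gamma_a(s))$, $0\leq s\leq M^k$. This sequence goes from $0$ to $(\Lambda,0)$ in steps of $\ell_1$-length at most $2k$. Hence $\tsp(0,C,0)\leq3\Lambda$. Also $|C|\leq M^k\leq\Lambda$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Define $\Psi\colon\bZ_N^2\times\{0,1\}^k\to\bZ_2\wr\bZ^2$ by
\[
\Psi(x,\e)=\Big(\bigcup\{E_{j,a}:\e_j=1,\ x\in U_{j,a}\},\ 0\Big).
\]
Its image $Y$ has at most $N^22^k=2^{12}8^k$ points.

If exactly one of $x$ and $x+e_i$ belongs to $U_{j,a}$, then $a\equiv x_i+1\pmod{2^j}$. These pairs $(j,a)$ form a chain. By Lemma~\ref{lem:lamps}(i),
\[
d_\La\big(\Psi(x+e_i,\e),\Psi(x,\e)\big)\leq4\Lambda.
\]
Changing $\e_j$ switches exactly those sets $E_{j,a}$ for which $x\in U_{j,a}$. In particular it has no effect if $x\notin U_j$. There are $2^j$ values of $a$, and $|U_{j,a}|=2^{-12}N^2$. By Lemma~\ref{lem:lamps}(ii),
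\[
\sum_xd_\La\big(\Psi(x,\e),\Psi(x,\e^j)\big)\geq2^{j-13}N^2\Lambda.
\]
Let $g\colon Y\to L_1$ be non-contracting and $D$-Lipschitz. Proposition~\ref{prop:poincare}, applied to $g\circ\Psi$, gives $kN^2\Lambda\lesssim\sqrt k\,DN^2\Lambda$. Hence $D\gtrsim\sqrt k$.
\end{proof}

For $d\geq2$, the group $\bZ_2\wr\bZ^d$ contains $\bZ_2\wr\bZ^2$ isometrically, and it embeds into $\La(\bR^d)$ with distortion at most $d$. So Theorems~\ref{thm:upper} and~\ref{thm:lower} give \eqref{eq:main}.

\section{A remark on snowflakes}

Suppose that some power $d_\La^\theta$, $\theta>0$, embedded bi-Lipschitzly into Hilbert space. Then the results of \cite{CNR} would apply directly and remove the factor $\log\log n$ from \eqref{eq:main}. It is asked in \cite[Section 1.2]{ACCNNW} whether such an embedding exists on the subgroup of all $(A,0)$ in $\bZ_2\wr\bZ^2$. Lemma~\ref{lem:lamps} shows that it does not.

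Suppose that $f$ is such an embedding. Identify a set $\omega$ of vertices $(j,a)$ with the union of the corresponding sets $E_{j,a}$. For a set $I$ of vertices, take independent uniformly random sets $\omega$ and $I'\subset I$. In terms of the Walsh coefficients of $f$, put
\[
g(I)=\bE\|f(\omega)-f(\omega\sd I')\|^2=2\sum_{S\cap I\neq\emptyset}\|\hat f(S)\|^2.
\]
This function is increasing and submodular. By Lemma~\ref{lem:lamps}, there are constants $c,C>0$, independent of $k$, such that $g(I)\leq C\Lambda^{2\theta}$ for every chain $I$, and $g(J)\geq c(2^h\Lambda)^{2\theta}$ for every set $J$ of $2^h$ vertices on one level. Fix $h$ with $c\,2^{2h\theta}\geq C+1$.

Let $I$ be a chain whose last vertex is on level $j\leq k-h$, and let $J$ consist of the descendants of that vertex on level $j+h$. Then $g(I\cup J)-g(I)\geq\Lambda^{2\theta}$. By submodularity, adding a suitable vertex of $J$ to $I$ increases $g$ by at least $2^{-h}\Lambda^{2\theta}$, and the result is again a chain. For large $k$ this can be repeated more than $2^hC$ times, which is a contradiction.

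\end{document}
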